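# Calderón preconditioning of the single-trace PMCHWT equation in the presence of junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The PMCHWT equation is the standard boundary integral formulation of electromagnetic scattering by piecewise homogeneous objects. Its Galerkin matrices become ill conditioned under mesh refinement. Calderón preconditioning cures this for a homogeneous object. It has been unavailable when three materials meet along a junction, because no stable dual of the discrete single-trace space was known.

We construct such a dual, and a Calderón preconditioner, for any partition into Lipschitz polyhedra. The preconditioner can be written in terms of a non-local exchange operator, tested with explicit local functions on the original surface mesh. We prove that the condition number and the convergence rate of GMRES are bounded independently of the mesh, for edge elements of any fixed degree on arbitrarily graded shape-regular meshes. If the subdomains have no handles, the bounds are also uniform in the low frequency limit.

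## Introduction

Scattering by an object made of several homogeneous materials is commonly computed with the Poggio–Miller–Chang–Harrington–Wu–Tsai (PMCHWT) equation. This is a single-trace formulation: each interface carries one pair of unknowns, and the transmission conditions are built into the trial space. Its analysis goes back to [28] in acoustics and to [4, 8, 12] for Maxwell's equations. The equation is of the first kind, so iterative solvers need a preconditioner. The established choice is Calderón, or operator, preconditioning [9, 19, 26], which requires a second discrete space in stable duality with the trial space. On a closed surface this space is provided by the functions of Buffa and Christiansen [5], and the resulting preconditioner was carried over to the PMCHWT equation in [16].

Realistic objects have junctions, that is, lines along which three or more subdomains meet. Two blocks glued together and surrounded by air already produce one. The usual duality pairing is then lost. This obstacle was a main motivation for multi-trace formulations [12, 20], which can be preconditioned but duplicate unknowns and satisfy the transmission conditions only approximately after discretization. A second-kind single-trace formulation was proposed in [13], without a proof of well-posedness. The work closest to our goal is the quasi-local PMCHWT equation of Cools [15]. It keeps single-trace unknowns but changes the equation, and the reported iteration counts still grow slowly under refinement. For the related scalar problem on multi-screens, the bounds in [3, 17] lose logarithmic factors. In 2026, Le and Cools [23, 24] describe the lack of a discrete dual as a structural limitation of single-trace formulations. One could resort to a volume preconditioner [22], but this requires meshing the object and its surroundings, which boundary elements are meant to avoid.

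Our aim is to precondition the unmodified PMCHWT system using the surface mesh only. Our construction is related to the treatment of cross-points that Claeys and Parolin [14] devised for Optimized Schwarz Methods. They equip the multi-trace space with a scalar product, the impedance. They then replace the swapping of traces by the orthogonal reflection $\Pi$ across the single-trace space, which is an isometry whatever the geometry. In our setting, the dual space can be realized in the orthogonal complement of the single-trace space, where it has not been sought in the work above. For a suitable impedance, the Galerkin matrix of $(\mathrm{Id}-\Pi)/2$ is an explicit double integral over the skeleton. We assemble it on local functions that are biorthogonal to the edge element basis and carry charge through the junctions.

Theorem 6.3 shows that this matrix is spectrally equivalent to the inverse Gram matrix of the single-trace energy norm. Theorem 8.1 and Corollary 8.2 deduce mesh-independent convergence of GMRES, and Theorem 9.2 covers low frequencies. To our knowledge, this is the first boundary element preconditioner with a mesh-independent bound for the PMCHWT equation with junctions. It needs no barycentric refinement and no inversion of a mass matrix. We do not claim robustness at high frequency, at high contrast or in the polynomial degree. We do not treat perfect conductors, and we report no numerical experiments.

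Several ingredients come from elsewhere. Claeys [10] expressed the acoustic exchange operator through Yukawa potentials. The continuous duality between single traces and jumps is found in [11]. Stevenson and van Venetië [27] used diagonal pairings to precondition scalar operators on manifolds. Our dual functions adapt the construction of local projections [2, 18, 21, 25] to tangential fields on a non-manifold surface. The results of Section 7 are essentially known [4, 8, 12], and we prove them only to have them in the form we need.

The paper proceeds as follows. Sections 1 to 3 fix the setting, and Section 4 introduces the exchange operator. The dual basis is built in Section 5 and proved stable in Section 6. Section 7 deals with the PMCHWT form, Section 8 with GMRES and Section 9 with low frequencies. Section 10 relates the method to classical Calderón preconditioning, and Section 11 gives its matrix form.

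## 1 Problem under study

**Assumption 1.1.** *We have $\mathbb R^3=\bigcup_{j=0}^J\overline\Omega_j$, where the $\Omega_j$ are disjoint connected open Lipschitz polyhedra and only $\Omega_0$ is unbounded. In $\Omega_j$ the permittivity and permeability are constants $\varepsilon_j,\mu_j$, with positive real parts and non-negative imaginary parts. The constants $\varepsilon_0,\mu_0$ are real.*

Set $\Gamma_j:=\partial\Omega_j$ and $\Sigma:=\bigcup_j\Gamma_j$, and let $n_j$ be the outward normal to $\Omega_j$. Let $\omega>0$ be the frequency and $\kappa_j:=\omega\sqrt{\varepsilon_j\mu_j}$, with $\operatorname{Re}\kappa_j>0$. In terms of $E$ and $F:=\mathrm iH$, Maxwell's equations read
$$\operatorname{curl}E=\omega\mu F,\qquad \operatorname{curl}F=\omega\varepsilon E\qquad\text{in }\mathbb R^3. \tag{1}$$
We are given a solution $U_{\rm inc}$ of (1) with the coefficients $\varepsilon_0,\mu_0$ everywhere, and we require that $(E,F)-U_{\rm inc}$ be radiating.

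## 2 Triangulation of the skeleton

**Assumption 2.1.** *The mesh $\mathcal T_h$ is a conforming triangulation of $\Sigma$ that resolves every $\Gamma_j$. Its angles are bounded below by a fixed positive constant.*

Assumptions 1.1 and 2.1 hold throughout. We write $h_\tau$ for the diameter of a triangle $\tau$, $\mathsf h$ for the function equal to $h_\tau$ on $\tau$, and $h:=\max\mathsf h$. Each triangle lies on exactly two of the $\Gamma_j$, with opposite normals. We fix a polynomial degree $r\ge1$. Up to Section 6, the constants hidden in $\lesssim$ depend only on the partition, the minimal angle and $r$.

**Lemma 2.2 (Chains around a vertex).** *Two triangles that contain a vertex $a$ can be joined by a chain of triangles in which any two consecutive ones lie on a common $\Gamma_j$ and share an edge containing $a$.*

**Proof:** This holds for two triangles of the same $\Gamma_j$, which is a closed surface. Next, a small ball centred at $a$ remains connected when the mesh edges are removed. Hence any two subdomains touching $a$ are linked by a sequence of subdomains in which consecutive ones share a triangle containing $a$. The two facts together give the result. ∎

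By shape regularity, the number of triangles at a vertex is bounded. We only use chains without repetition, so their length is bounded too. In particular, triangles that touch have comparable diameters. We denote by $\tilde\tau$ the union of the triangles that touch $\tau$.

## 3 Multi-domain trace spaces

Let $\gamma_jv:=n_j\times(v\times n_j)$ be the tangential trace from inside $\Omega_j$. Let $\mathrm H(\Gamma_j):=\gamma_j\mathrm H(\operatorname{curl},\Omega_j)$, with the quotient norm. We recall three facts from [6].

First, $\operatorname{curl}_\Gamma$ maps $\mathrm H(\Gamma_j)$ continuously into $\mathrm H^{-1/2}(\Gamma_j)$. Second, a tangential field $w\in \mathrm L^2(\Gamma_j)$ with $\operatorname{curl}_\Gamma w\in \mathrm H^{-1/2}(\Gamma_j)$ belongs to $\mathrm H(\Gamma_j)$, and
$$\|w\|_{\mathrm H(\Gamma_j)}\lesssim\|w\|_{\mathrm L^2(\Gamma_j)}+\|\operatorname{curl}_\Gamma w\|_{\mathrm H^{-1/2}(\Gamma_j)}. \tag{2}$$
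Third, the skew-Hermitian form
$$[\gamma_jv,\gamma_jv']_j:=\int_{\Omega_j}\big(\operatorname{curl}v\cdot\overline{v'}-v\cdot\operatorname{curl}\overline{v'}\big)$$
is well defined on $\mathrm H(\Gamma_j)$ and extends the $\mathrm L^2$ pairing $\int_{\Gamma_j}(n_j\times w)\cdot\overline{w'}$.

With $\gamma v:=(\gamma_jv)_j$, the multi-trace and single-trace spaces are
$$\mathbb H(\Sigma):=\mathrm H(\Gamma_0)\times\dots\times \mathrm H(\Gamma_J),\qquad \mathrm X(\Sigma):=\gamma\,\mathrm H(\operatorname{curl},\mathbb R^3).$$
We set $[\mathfrak w,\mathfrak w']:=\sum_j[w_j,w'_j]_j$. The next lemma is standard [12].

**Lemma 3.1.** *A multi-trace $\mathfrak w$ lies in $\mathrm X(\Sigma)$ if and only if $[\mathfrak w,\mathfrak x]=0$ for all $\mathfrak x\in \mathrm X(\Sigma)$. In that case, arbitrary extensions $v_j\in \mathrm H(\operatorname{curl},\Omega_j)$ of the $w_j$ form a field of $\mathrm H(\operatorname{curl},\mathbb R^3)$.*

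**Proof:** Necessity is the symmetry of $\operatorname{curl}$ on $\mathbb R^3$. Conversely, taking $\mathfrak x=\gamma v'$ with $v'$ a test function shows that the distributional curl of the glued field is its piecewise curl. ∎

In particular $\mathrm X(\Sigma)$ is closed. The lemma also exhibits the difficulty: the natural pairing vanishes identically on $\mathrm X(\Sigma)\times \mathrm X(\Sigma)$.

Let $\mathcal N_r(\tau):=\mathbb P_{r-1}^2+x^\perp\mathbb P_{r-1}$ be the Nédélec space of a triangle. The discrete space $\mathrm X_h(\Sigma)$ consists of the tangential fields $w$ on $\Sigma$ such that:

- $w|_\tau\in\mathcal N_r(\tau)$ for every triangle $\tau$;
- for every edge $e$, with unit tangent $t_e$, the component $w\cdot t_e$ is the same on all triangles containing $e$.

We identify $w$ with $(w|_{\Gamma_j})_j$. Then $\mathrm X_h(\Sigma)\subset \mathrm X(\Sigma)$ by (2) and Lemma 3.1, since each triangle is counted twice with opposite normals. For $r=1$, the currents $n_j\times w$ are the Rao–Wilton–Glisson functions with the usual junction rule.

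## 4 Impedance and exchange operator

Fix a parameter $s\in(0,1]$. The impedance $t_s$ is the scalar product on $\mathbb H(\Sigma)$ with norm
$$\|\mathfrak w\|_s^2:=\sum_{j=0}^J\ \min_{\gamma_jv=w_j}\int_{\Omega_j}\big(s^{-1}|\operatorname{curl}v|^2+s|v|^2\big).$$
It is the analogue of the Schur complement impedance of [14]. The norm $\|\cdot\|_1$ is the usual trace norm, and $\|\cdot\|_s\le s^{-1/2}\|\cdot\|_1$. By Lemma 3.1, the minimal extension of a single trace belongs to $\mathrm H(\operatorname{curl},\mathbb R^3)$.

Following [14], we define $\Pi$ by requiring that $(\mathrm{Id}+\Pi)/2$ be the $t_s$-orthogonal projector onto $\mathrm X(\Sigma)$. We write $\mathrm P:=(\mathrm{Id}-\Pi)/2$ for the projector onto $\mathrm X(\Sigma)^\perp$.

**Lemma 4.1 (Exchange operator and duality).** *For all $\mathfrak y\in\mathbb H(\Sigma)$,*
$$\|\mathrm P\mathfrak y\|_s=\sup_{\mathfrak x\in \mathrm X(\Sigma)\setminus\{0\}}\frac{|[\mathfrak y,\mathfrak x]|}{\|\mathfrak x\|_s}.$$

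**Proof:** The minimal extension $v$ of $\mathfrak y$ is characterized by $\operatorname{curl}\operatorname{curl}v+s^2v=0$ in each $\Omega_j$. The field $s^{-1}\operatorname{curl}v$ solves the same equation and has the same norm. So $\mathrm T\mathfrak y:=\gamma(s^{-1}\operatorname{curl}v)$ defines a unitary operator, with $\mathrm T^2=-\mathrm{Id}$ and $t_s(\mathrm T\mathfrak y,\mathfrak x)=[\mathfrak y,\mathfrak x]$.

Lemma 3.1 now says that $\mathrm T$ maps $\mathrm X(\Sigma)$ onto $\mathrm X(\Sigma)^\perp$. It therefore maps $\mathrm X(\Sigma)^\perp$ onto $\mathrm X(\Sigma)$. Hence the orthogonal projection of $\mathrm T\mathfrak y$ onto $\mathrm X(\Sigma)$ is $\mathrm T\mathrm P\mathfrak y$, whose norm is $\|\mathrm P\mathfrak y\|_s$. ∎

Neither $t_s$ nor $\Pi$ has to be computed. Call $\mathfrak y$ *regular* if each $n_j\times y_j$ and its surface divergence lie in $\mathrm L^2(\Gamma_j)$. Its *current* and *charge* are then the functions on $\Sigma$ given by
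$$b:=\sum_jn_j\times y_j,\qquad \operatorname{div}b:=\sum_j\operatorname{div}_\Gamma(n_j\times y_j).$$

**Proposition 4.2.** *If $\mathfrak y,\mathfrak y'$ are regular, with currents $b,b'$, then*
$$t_s(\mathrm P\mathfrak y,\mathfrak y')=\int_{\Sigma\times\Sigma}\frac{e^{-s|x-y|}}{4\pi|x-y|}\Big(s\,b(y)\cdot\overline{b'(x)}+s^{-1}\operatorname{div}b(y)\,\overline{\operatorname{div}b'(x)}\Big)\,\mathrm d\sigma(x,y). \tag{3}$$

**Proof:** By polarization we may take $\mathfrak y'=\mathfrak y$. The distribution $\mathcal J:=b\,\delta_\Sigma$ has divergence $(\operatorname{div}b)\,\delta_\Sigma$. By Lemma 4.1, $\|\mathrm P\mathfrak y\|_s$ is the norm of $\mathcal J$ in the dual of $\mathrm H(\operatorname{curl},\mathbb R^3)$, the latter being weighted as in the definition of $t_s$. Split the Fourier transform into its parts parallel and orthogonal to $\xi$. The square of the dual norm is
$$\int\Big(\frac{|\widehat{\mathcal J}_\parallel|^2}{s}+\frac{s|\widehat{\mathcal J}_\perp|^2}{s^2+|\xi|^2}\Big)\mathrm d\xi=\int\frac{s|\widehat{\mathcal J}|^2+s^{-1}|\xi\cdot\widehat{\mathcal J}|^2}{s^2+|\xi|^2}\,\mathrm d\xi,$$
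which is the right-hand side of (3). ∎

We also need a regular decomposition that is uniform in $s$. Fix an open ball $B$ containing $\Sigma$.

**Lemma 4.3.** *There is a linear map $\mathfrak x\mapsto(z,p)$ from $\mathrm X(\Sigma)$ to $\mathrm H^1_0(B)^3\times \mathrm H^1_0(B)$ such that*
$$\mathfrak x=\gamma z+\gamma\nabla p,\qquad s^{-1/2}\|z\|_{\mathrm H^1}+s^{1/2}\|p\|_{\mathrm H^1}\lesssim\|\mathfrak x\|_s .$$

**Proof:** Let $v$ be the minimal extension of $\mathfrak x$. Set $p:=-(s^2-\Delta)^{-1}\operatorname{div}v$ and $z:=v-\nabla p$. Both belong to $\mathrm H^1(\mathbb R^3)$, and the Fourier transform gives
$$\|\nabla p\|_{\mathrm L^2}\le\|v\|_{\mathrm L^2},\qquad \|\nabla z\|_{\mathrm L^2}^2\le\|\operatorname{curl}v\|_{\mathrm L^2}^2+s^2\|v\|_{\mathrm L^2}^2.$$
Multiply $z$ and $p$ by a fixed cut-off function supported in $B$ and equal to $1$ near $\Sigma$. The estimate follows from Sobolev's inequality $\|\phi\|_{\mathrm L^2(B)}\lesssim\|\nabla\phi\|_{\mathrm L^2(\mathbb R^3)}$. ∎

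## 5 A dual basis across junctions

We use the following degrees of freedom $\ell_1,\dots,\ell_N$ on $\mathrm X_h(\Sigma)$:

1. on each edge, the circulation $\int_ew\cdot t_e$;
2. on each edge, the moments of $w\cdot t_e$ against the zero-mean polynomials of $\mathbb P_{r-1}$;
3. on each triangle, the moments of $\operatorname{curl}_\Gamma w$ against the zero-mean polynomials of $\mathbb P_{r-1}$, and those of $w$ against the gradients of the polynomials of $\mathbb P_r$ that vanish on the boundary.

All moments are taken on a reference element after the covariant Piola transform. For $r=1$ only the circulations are present. On one triangle there are $r(r+2)=\dim\mathcal N_r$ functionals. If they all vanish, then $w$ is curl-free with zero tangential trace, so it is the gradient of a bubble, and hence zero. Let $\varphi_1,\dots,\varphi_N$ be the associated basis.

For each vertex $a$, choose a triangle $\tau(a)$ that contains it. For each $\ell_m$, choose a triangle $\tau_m$ that contains the edge or triangle carrying $\ell_m$. Let $Q_\tau$ be the $\mathrm L^2(\tau)$ projector onto $\mathbb P_r(\tau)$.

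We rely on the unisolvence of the Brezzi–Douglas–Marini element [1]. There is exactly one field of $\mathbb P_{r+1}(\tau)^2$ with prescribed normal components in $\mathbb P_{r+1}$ on the three edges and prescribed moments against $\mathcal N_r(\tau)$. Its divergence belongs to $\mathbb P_r(\tau)$.

**Element currents.** Let $c_m\in\mathbb P_{r+1}(\tau_m)^2$ have zero normal components and satisfy $\int_{\tau_m}c_m\cdot w=\ell_m(w)$ for all $w\in\mathcal N_r(\tau_m)$. For smooth $p$, two integrations by parts give
$$\int_{\tau_m}c_m\cdot\nabla p=-\int_{\tau_m}(Q_{\tau_m}p)\operatorname{div}c_m=\ell_m(\nabla Q_{\tau_m}p). \tag{4}$$
These currents are biorthogonal to the $\varphi_m$. However, different edges at a vertex $a$ see different values $(Q_\tau p)(a)$, so the associated projector does not preserve gradients. A second family repairs this.

**Transfer currents.** Let $e$ be an edge of $\tau$ with endpoint $a$. Let $\theta\in\mathbb P_r(e)$ satisfy $\int_e\theta q=q(a)$ for all $q\in\mathbb P_r(e)$. Let $d_{\tau,e,a}\in\mathbb P_{r+1}(\tau)^2$ be orthogonal to $\mathcal N_r(\tau)$, with outward normal component $\theta$ on $e$ and $0$ on the other edges. Since $\nabla\mathbb P_r\subset\mathcal N_r$, we have $\int_\tau q\operatorname{div}d_{\tau,e,a}=q(a)$ for all $q\in\mathbb P_r(\tau)$. Therefore
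$$\int_\tau d_{\tau,e,a}\cdot\nabla p=\int_e\theta p-(Q_\tau p)(a).$$

Suppose that $\tau$ and $\tau'$ lie on $\Gamma_j$ and share the edge $e$. Then $d_{\tau,e,a}-d_{\tau',e,a}$, extended by zero, has its surface divergence in $\mathrm L^2(\Gamma_j)$. Let $d^a_\tau$ be the sum of these differences along a chain from $\tau$ to $\tau(a)$ given by Lemma 2.2. The sum telescopes, so that
$$\int_\Sigma d^a_\tau\cdot\nabla p=p_a-(Q_\tau p)(a),\qquad p_a:=(Q_{\tau(a)}p)(a). \tag{5}$$

**Definition 5.1 (Dual basis).** *If $\ell_m$ is the circulation along the edge from $a$ to $a'$, set*
$$b_m:=c_m+d^{a'}_{\tau_m}-d^{a}_{\tau_m}.$$
*Otherwise set $b_m:=c_m$.*

Each $b_m$ is a sum of real fields $b_{m,j}$ that are divergence-conforming on $\Gamma_j$. It is thus the current of the regular multi-trace $\mathfrak y_m:=(b_{m,j}\times n_j)_j$. Define $I_h:\mathrm X(\Sigma)\to \mathrm X_h(\Sigma)$ by
$$I_h\mathfrak x:=\sum_{m=1}^N\overline{[\mathfrak y_m,\mathfrak x]}\,\varphi_m .$$
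If $\mathfrak x$ is discrete, or is the trace of an $\mathrm H^1$ field, the coefficient of $\varphi_m$ is $\int_\Sigma b_m\cdot\mathfrak x$.

**Lemma 5.2.** *We have $[\mathfrak y_m,\varphi_l]=\delta_{ml}$, so $I_h$ is a projector onto $\mathrm X_h(\Sigma)$. For $p\in \mathrm H^1(\mathbb R^3)$ we have $I_h\gamma\nabla p=\nabla_\Gamma p_h$, where $p_h$ is continuous on $\Sigma$, piecewise in $\mathbb P_r$, and satisfies $p_h(a)=p_a$ at every vertex.*

**Proof:** The first claim holds because the transfer currents are orthogonal to $\mathcal N_r$ on each triangle.

For the second claim we may assume, by density, that $p$ is smooth. Let $w:=I_h\gamma\nabla p$. By (4) and (5), the circulation of $w$ along an edge from $a$ to $a'$ is $p_{a'}-p_a$. So $\operatorname{curl}_\Gamma w$ has zero mean on each triangle, and its other moments vanish by (4). On each triangle, $w$ is therefore the gradient of a polynomial of $\mathbb P_r$ with the values $p_a$ at the vertices. Along any edge these polynomials share their endpoint values and their tangential derivative, so they coincide. ∎

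## 6 Uniform stability of the dual basis

For the degrees of freedom carried by a triangle $\tau$ or its edges, $b_m$ is supported in $\tilde\tau$. Scaling gives
$$\|\varphi_m\|_{\mathrm L^2}+\|b_m\|_{\mathrm L^2}+h_\tau\|\operatorname{div}b_m\|_{\mathrm L^2}\lesssim1 .$$
Hence $\|I_h\gamma z\|_{\mathrm L^2(\tau)}\lesssim\|z\|_{\mathrm L^2(\tilde\tau)}$. Likewise $|p_a|+\|\nabla_\Gamma p_h\|_{\mathrm L^2(\tau)}\lesssim h_\tau^{-1}\|p\|_{\mathrm L^2(\tilde\tau)}$ at any vertex $a$ of $\tau$, so that $\|p_h\|_{\mathrm L^2(\tau)}\lesssim\|p\|_{\mathrm L^2(\tilde\tau)}$.

The map $p\mapsto p_h$ preserves constants, and the tangential trace of a constant vector belongs to $\mathrm X_h(\Sigma)$. Together with an inverse inequality, this yields
$$\begin{aligned}\|\gamma z-I_h\gamma z\|_{\mathrm L^2(\tau)}+h_\tau\|\operatorname{curl}_\Gamma I_h\gamma z\|_{\mathrm L^2(\tau)}&\lesssim\inf_{c\in\mathbb C^3}\|z-c\|_{\mathrm L^2(\tilde\tau)},\\ \|p-p_h\|_{\mathrm L^2(\tau)}&\lesssim\inf_{c\in\mathbb C}\|p-c\|_{\mathrm L^2(\tilde\tau)}.\end{aligned} \tag{6}$$

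**Lemma 6.1.** *For $z\in \mathrm H^1(\mathbb R^3)^3$ and $p\in \mathrm H^1(\mathbb R^3)$,*
$$\|\mathsf h^{-1/2}(\gamma z-I_h\gamma z)\|_{\mathrm L^2(\Sigma)}+\|\mathsf h^{1/2}\operatorname{curl}_\Gamma I_h\gamma z\|_{\mathrm L^2(\Sigma)}\lesssim\|z\|_{\mathrm H^1},$$
$$\|\mathsf h^{-1/2}(p-p_h)\|_{\mathrm L^2(\Sigma)}\lesssim\|p\|_{\mathrm H^1}.$$
*If $z$ is smooth, then $\|\gamma z-I_h\gamma z\|_1=O(h^{1/2})$.*

**Proof:** Let $\phi\in \mathrm H^1(\mathbb R^3)$, and write $\phi_\tau$ for its mean over $\tau$. If $\tau',\tau''\subset\tilde\tau$ lie on a common $\Gamma_j$, possibly with $\tau'=\tau''$, then
$$\|\phi-\phi_{\tau''}\|^2_{\mathrm L^2(\tau')}\le\frac1{|\tau''|}\int_{\tau'\times\tau''}|\phi(x)-\phi(y)|^2\lesssim h_\tau\int_{\tau'\times\tau''}\frac{|\phi(x)-\phi(y)|^2}{|x-y|^3}.$$
Following the chains of Lemma 2.2, we bound $h_\tau^{-1}\|\phi-\phi_\tau\|^2_{\mathrm L^2(\tilde\tau)}$ by a sum of such double integrals. Each pair $(\tau',\tau'')$ occurs for a bounded number of $\tau$. Hence
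$$\sum_\tau h_\tau^{-1}\|\phi-\phi_\tau\|^2_{\mathrm L^2(\tilde\tau)}\lesssim\sum_j\|\phi\|^2_{\mathrm H^{1/2}(\Gamma_j)}\lesssim\|\phi\|^2_{\mathrm H^1}.$$
Combined with (6), this proves the two estimates.

For smooth $z$, (6) shows that $\gamma z-I_h\gamma z$ is $O(h)$ in $\mathrm L^2$ and that its surface curl is $O(1)$ in $\mathrm L^2$. That curl is then $O(h)$ in $\mathrm H^{-1}(\Gamma_j)$, and $O(h^{1/2})$ in $\mathrm H^{-1/2}(\Gamma_j)$ by interpolation. We conclude with (2). ∎

These weighted estimates can now be turned into energy estimates on each closed surface separately.

**Proposition 6.2.** *For $z\in \mathrm H^1(\mathbb R^3)^3$ we have $\|I_h\gamma z\|_1\lesssim\|z\|_{\mathrm H^1}$. For $p\in \mathrm H^1(\mathbb R^3)$ we have $I_h\gamma\nabla p=\gamma u$, where $u$ is curl-free in $\mathbb R^3$, supported in $\overline B$, and satisfies $\|u\|_{\mathrm L^2}\lesssim\|p\|_{\mathrm H^1}$. Consequently*
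$$\|I_h\mathfrak x\|_s\le C_I\|\mathfrak x\|_s\qquad\forall\,\mathfrak x\in \mathrm X(\Sigma), \tag{7}$$
*where $C_I$ depends only on the partition, the minimal angle and $r$.*

**Proof:** Fix $\Gamma=\Gamma_j$, and write $\|\cdot\|$ for the norm of $\mathrm L^2(\Gamma)$. Let $\pi$ be a Scott–Zhang projector [25] onto the continuous piecewise $\mathbb P_r$ functions on $\Gamma$, with averages taken over triangles. Its local bounds and the inverse inequality give
$$\|\pi\phi\|+\|\mathsf h\nabla_\Gamma\pi\phi\|\lesssim\|\phi\|,\qquad \|\pi\phi\|_{\mathrm H^1(\Gamma)}\lesssim\|\mathsf h^{-1}\phi\|,$$
$$\|\pi\phi\|_{\mathrm H^1(\Gamma)}+\|\mathsf h^{-1}(\phi-\pi\phi)\|\lesssim\|\phi\|_{\mathrm H^1(\Gamma)}.$$
Interpolation of Sobolev spaces and of weighted $\mathrm L^2$ spaces yields
$$\begin{aligned}\|\pi\phi\|_{\mathrm H^{1/2}(\Gamma)}+\|\mathsf h^{-1/2}(\phi-\pi\phi)\|+\|\mathsf h^{1/2}\nabla_\Gamma\pi\phi\|&\lesssim\|\phi\|_{\mathrm H^{1/2}(\Gamma)},\\ \|\pi\phi\|_{\mathrm H^{1/2}(\Gamma)}&\lesssim\|\mathsf h^{-1/2}\phi\|.\end{aligned} \tag{8}$$

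Let $w:=I_h\gamma z$. We already know that $\|w\|\lesssim\|z\|_{\mathrm H^1}$. Let $\mathbf{curl}_\Gamma$ be the rotated gradient, which is the transpose of $\operatorname{curl}_\Gamma$. For $\phi\in \mathrm H^{1/2}(\Gamma)$,
$$\int_\Gamma\phi\operatorname{curl}_\Gamma w=\int_\Gamma(\phi-\pi\phi)\operatorname{curl}_\Gamma w+\int_\Gamma(w-\gamma_jz)\cdot\mathbf{curl}_\Gamma\pi\phi+\langle\operatorname{curl}_\Gamma\gamma_jz,\pi\phi\rangle .$$
By (8), Lemma 6.1 and the continuity of $\operatorname{curl}_\Gamma$, each term is $\lesssim\|z\|_{\mathrm H^1}\|\phi\|_{\mathrm H^{1/2}(\Gamma)}$. The first claim follows from (2).

On $\Gamma$ we have $p_h=\pi p+\pi(p_h-p)$. So $\|p_h\|_{\mathrm H^{1/2}(\Gamma)}\lesssim\|p\|_{\mathrm H^1}$ by (8) and Lemma 6.1. In each $\Omega_j$, let $u$ be the gradient of a bounded $\mathrm H^1$ extension of $p_h|_{\Gamma_j}$ supported in $\overline B$. Then $\gamma u=\nabla_\Gamma p_h\in \mathrm X_h(\Sigma)$, and Lemma 3.1 shows that $u$ is curl-free in $\mathbb R^3$.

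Finally, split $\mathfrak x$ as in Lemma 4.3. Then
$$\|I_h\mathfrak x\|_s\le s^{-1/2}\|I_h\gamma z\|_1+s^{1/2}\|u\|_{\mathrm L^2}\lesssim\|\mathfrak x\|_s .\qquad∎$$

Define the $N\times N$ matrices
$$\mathbf G_{ml}:=t_s(\varphi_l,\varphi_m),\qquad \mathbf S_{ml}:=\tfrac12\,t_s\big((\mathrm{Id}-\Pi)\mathfrak y_l,\mathfrak y_m\big).$$
The matrix $\mathbf G$ is used only in the analysis. The matrix $\mathbf S$ is the preconditioner. It is given by (3) with $b=b_l$ and $b'=b_m$.

**Theorem 6.3 (Stable discrete dual).** *The space $\mathrm Y_h:=\operatorname{span}\{\mathrm P\mathfrak y_m\}\subset \mathrm X(\Sigma)^\perp$ has dimension $N$, and*
$$\sup_{\mathfrak x\in \mathrm X_h(\Sigma)\setminus\{0\}}\frac{|[\mathfrak y,\mathfrak x]|}{\|\mathfrak x\|_s}\ge\frac{\|\mathfrak y\|_s}{C_I}\qquad\forall\,\mathfrak y\in \mathrm Y_h .$$
*Moreover, for every mesh and every $s\in(0,1]$,*
$$\mathbf G^{-1}\le\mathbf S\le C_I^2\,\mathbf G^{-1}. \tag{9}$$

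**Proof:** Let $\mathbf c\in\mathbb C^N$ and $\mathfrak y:=\sum_m\mathbf c_m\mathrm P\mathfrak y_m$, so that $\|\mathfrak y\|_s^2=\mathbf c^*\mathbf S\mathbf c$. By Lemma 3.1, $[\mathrm P\mathfrak y_m,\mathfrak x]=[\mathfrak y_m,\mathfrak x]$ for all $\mathfrak x\in \mathrm X(\Sigma)$. Lemma 5.2 then gives $[\mathfrak y,\varphi_m]=\mathbf c_m$ and $[\mathfrak y,\mathfrak x]=[\mathfrak y,I_h\mathfrak x]$.

The first identity shows that $\dim \mathrm Y_h=N$ and that the supremum in the statement equals $(\mathbf c^*\mathbf G^{-1}\mathbf c)^{1/2}$. By Lemma 4.1, the same supremum taken over $\mathrm X(\Sigma)$ equals $\|\mathfrak y\|_s$. It is at least the discrete supremum. By the second identity and (7), it is at most $C_I$ times the discrete supremum. ∎

## 7 Discrete stability of the PMCHWT formulation

For pairs $\mathfrak u=(\mathfrak e,\mathfrak f)$ and $\mathfrak v=(\mathfrak e',\mathfrak f')$ of multi-traces, set $[\![\mathfrak u,\mathfrak v]\!]_j:=[f_j,e_j']_j+[e_j,f_j']_j$. Pairs carry the product norm.

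Let $W_j$ be the Stratton–Chu potential of $\mathfrak u_j=(e_j,f_j)$. It is the radiating solution of (1) in $\mathbb R^3\setminus\Gamma_j$, with the constant coefficients $\varepsilon_j,\mu_j$, whose traces $\mathfrak w_j^-$ from $\Omega_j$ and $\mathfrak w_j^+$ from the other side satisfy $\mathfrak w_j^--\mathfrak w_j^+=\mathfrak u_j$. The traces of the solution of (1) satisfy the PMCHWT equation
$$\mathfrak u\in \mathrm X(\Sigma)^2,\qquad A(\mathfrak u,\mathfrak v):=\sum_j[\![\mathfrak w^-,\mathfrak v]\!]_j=-[\![\gamma U_{\rm inc},\mathfrak v]\!]_0\quad\forall\,\mathfrak v\in \mathrm X(\Sigma)^2. \tag{10}$$

Let $g_\kappa(x):=e^{\mathrm i\kappa|x|}/(4\pi|x|)$. For $w,w'\in \mathrm H(\Gamma_j)$, put $b=n_j\times w$ and $b'=n_j\times w'$, and define
$$V_j^\kappa(w,w'):=\langle g_\kappa*b,\overline{b'}\rangle,\qquad D_j^\kappa(w,w'):=\langle g_\kappa*\operatorname{div}_\Gamma b,\operatorname{div}_\Gamma\overline{b'}\rangle,$$
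$$K_j^\kappa(w,w'):=\langle\gamma_j\operatorname{curl}(g_\kappa*b),\overline{b'}\rangle .$$
With $\kappa=\kappa_j$ in the $j$-th term, the Stratton–Chu formula gives
$$\begin{aligned}A(\mathfrak u,\mathfrak v)=\sum_j\Big(&\omega\varepsilon_jV_j^\kappa(e_j,e_j')-\tfrac1{\omega\mu_j}D_j^\kappa(e_j,e_j')+K_j^\kappa(e_j,f_j')\\ +\,&\omega\mu_jV_j^\kappa(f_j,f_j')-\tfrac1{\omega\varepsilon_j}D_j^\kappa(f_j,f_j')+K_j^\kappa(f_j,e_j')\Big).\end{aligned} \tag{11}$$

We use the following standard properties [7, 8]. The three forms are continuous on $\mathrm H(\Gamma_j)$, and they differ from their values at $\kappa=0$ by compact forms. The forms $V_j^0$ and $D_j^0$ are Hermitian and non-negative, and
$$V^0_j(w,w)\lesssim\|w\|^2_{\mathrm L^2},\quad D_j^0(w,w)\simeq\|\operatorname{curl}_\Gamma w\|^2_{\mathrm H^{-1/2}},\quad (V_j^0+D_j^0)(w,w)\simeq\|w\|^2_{\mathrm H(\Gamma_j)}. \tag{12}$$

**Lemma 7.1 (Passivity and uniqueness).** *For $\mathfrak u\in \mathrm X(\Sigma)^2$ we have $\operatorname{Im}A(\mathfrak u,\mathfrak u)\ge0$. If $A(\mathfrak u,\cdot)$ vanishes on $\mathrm X(\Sigma)^2$, then $\mathfrak u=0$.*

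**Proof:** The real form $\operatorname{Im}[\![\cdot,\cdot]\!]_j$ is symmetric, and $\sum_j[\![\mathfrak u,\mathfrak u]\!]_j=0$. Hence
$$2\operatorname{Im}A(\mathfrak u,\mathfrak u)=\sum_j\operatorname{Im}\big([\![\mathfrak w^-,\mathfrak w^-]\!]_j-[\![\mathfrak w^+,\mathfrak w^+]\!]_j\big).$$
Write $W_j=(E_j,\mathrm iH_j)$. Green's formula in $B\setminus\Gamma_j$ turns this identity into
$$\operatorname{Im}A(\mathfrak u,\mathfrak u)=\sum_j\Big(\omega\int_B\big(\operatorname{Im}\varepsilon_j|E_j|^2+\operatorname{Im}\mu_j|H_j|^2\big)+\operatorname{Re}\int_{\partial B}(E_j\times\overline{H_j})\cdot n\Big).$$
The outgoing flux of a radiating field is non-negative. It vanishes only if the field vanishes outside $B$, by Rellich's lemma or by absorption. This proves the first claim.

Now assume $A(\mathfrak u,\cdot)=0$. By the above and analyticity, each $W_j$ vanishes in the unbounded component of $\mathbb R^3\setminus\Gamma_j$. We use unique continuation: a solution with zero traces on a flat piece of the boundary extends by zero across it, so it vanishes in the adjacent component. Lemma 3.1 gives $\mathfrak w^-\in \mathrm X(\Sigma)^2$. Starting from $\Omega_0$ and crossing interfaces, we obtain $W_j=0$ in $\Omega_j$ for every $j$. Thus $\mathfrak w^+=-\mathfrak u\in \mathrm X(\Sigma)^2$.

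Let $O$ be a bounded component of $\mathbb R^3\setminus\overline\Omega_j$. Choose a flat piece of $\partial O$ that separates $\Omega_j$ from some $\Omega_k\subset O$. Near a point of $\overline O$ that maximizes $x_1$, the set $\Omega_j$ contains points with larger $x_1$. So $\Omega_j$ lies in the unbounded component of $\mathbb R^3\setminus\Gamma_k$. Hence $\mathfrak w_k^+$ vanishes on the chosen piece, and so does $\mathfrak w_j^+$. It follows that $W_j=0$ in $O$. Thus all the $W_j$ vanish, and $\mathfrak u=0$. ∎

**Lemma 7.2.** *The form $K^0:=\sum_jK_j^0$ is Hermitian on $\mathrm X(\Sigma)$. For fields supported in $\overline B$, we have $K^0(\gamma u,\gamma v)=0$ if $u$ and $v$ are curl-free, and $K^0(\gamma z_n,\gamma z_n')\to0$ if $z_n,z_n'\rightharpoonup0$ in $\mathrm H^1$.*

**Proof:** Let $u,v\in \mathrm H(\operatorname{curl},\mathbb R^3)$ be supported in $\overline B$. Let $\chi_j$ be the indicator function of $\Omega_j$, and $\mathcal P$ the $\mathrm L^2(\mathbb R^3)$ projector onto gradients. Since $(n_j\times u)\delta_{\Gamma_j}=\chi_j\operatorname{curl}u-\operatorname{curl}(\chi_ju)$, we have
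$$\operatorname{curl}g_0*(n_j\times u)=w-\chi_ju,\qquad w:=\operatorname{curl}g_0*(\chi_j\operatorname{curl}u)+\mathcal P\chi_ju,$$
and $\operatorname{curl}w=(\mathrm{Id}-\mathcal P)\chi_j\operatorname{curl}u$. The contributions of the terms $\chi_ju$ cancel in $K^0$ by Lemma 3.1. With $(\cdot,\cdot)$ the scalar product of $\mathrm L^2(\mathbb R^3)$, Green's formula gives
$$\begin{aligned}K^0(\gamma u,\gamma v)=-(\operatorname{curl}u,v)+\sum_j\Big(&(\operatorname{curl}g_0*(\chi_j\operatorname{curl}u),\chi_j\operatorname{curl}v)\\&+(\mathcal P\chi_ju,\chi_j\operatorname{curl}v)+(\chi_j\operatorname{curl}u,\mathcal P\chi_jv)\Big).\end{aligned}$$
The operator $\operatorname{curl}g_0*$ is self-adjoint and compact on $\mathrm L^2(B)$, and $\mathrm H_0^1(B)$ embeds compactly in $\mathrm L^2(B)$. All three claims follow. ∎

For any splitting $\mathfrak u=\mathfrak u^{\rm r}+\mathfrak u^{\rm g}$ in $\mathrm X(\Sigma)^2$, Hermitian symmetry gives
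$$\operatorname{Re}\big(K^0(\mathfrak e,\mathfrak f^{\rm g}-\mathfrak f^{\rm r})+K^0(\mathfrak f,\mathfrak e^{\rm g}-\mathfrak e^{\rm r})\big)=2\operatorname{Re}\big(K^0(\mathfrak e^{\rm g},\mathfrak f^{\rm g})-K^0(\mathfrak e^{\rm r},\mathfrak f^{\rm r})\big). \tag{13}$$
We also introduce the non-negative quantity
$$\begin{aligned}\mathcal E(\mathfrak u):=\sum_j\operatorname{Re}\Big(&\omega\varepsilon_jV_j^0(e_j,e_j)+\tfrac1{\omega\mu_j}D_j^0(e_j,e_j)\\+\,&\omega\mu_jV_j^0(f_j,f_j)+\tfrac1{\omega\varepsilon_j}D_j^0(f_j,f_j)\Big).\end{aligned}$$
Let $\alpha_h$ and $\beta_h$ be the inf-sup constant and the continuity modulus of $A$ on $\mathrm X_h(\Sigma)^2$, for the norm $\|\cdot\|_s$.

**Proposition 7.3.** *Fix $\omega$, $s$ and the materials. There are $h_\star,\alpha_\star,\beta_\star>0$ such that $\alpha_\star\le\alpha_h\le\beta_h\le\beta_\star$ whenever $h\le h_\star$.*

**Proof:** The upper bound is the continuity of $A$. Suppose that the lower bound fails. Then there are meshes with $h\to0$ and discrete pairs $\mathfrak u$ with $\|\mathfrak u\|_s=1$ such that the norm of $A(\mathfrak u,\cdot)$ on $\mathrm X_h(\Sigma)^2$ tends to zero. By the last statement of Lemma 6.1, any weak limit point $\mathfrak u_\infty$ satisfies $A(\mathfrak u_\infty,\cdot)=0$ on the traces of smooth fields, which are dense. So $\mathfrak u\rightharpoonup0$ by Lemma 7.1.

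Apply Lemma 4.3 to both components, and write $\mathfrak u=\mathfrak u^{\rm r}+\mathfrak u^{\rm g}$ with $\mathfrak u^{\rm r}=\gamma z$ and $\mathfrak u^{\rm g}=\gamma\nabla p$. Then $z\rightharpoonup0$ in $\mathrm H^1$, so $\mathfrak u^{\rm r}\to0$ in $\mathrm L^2(\Sigma)$.

Since $I_h\mathfrak u=\mathfrak u$, the difference $\mathfrak u^{\rm r}-I_h\mathfrak u^{\rm r}$ equals $I_h\mathfrak u^{\rm g}-\mathfrak u^{\rm g}$ and has zero surface curl. By (2) and Lemma 6.1, its norm is $O(h^{1/2})$. Testing with the discrete pair $\mathfrak u-2I_h\mathfrak u^{\rm r}$ therefore shows that $A(\mathfrak u,\mathfrak u^{\rm g}-\mathfrak u^{\rm r})\to0$.

We evaluate the same quantity with (11). Replacing each $\kappa_j$ by $0$ in the three forms changes it by $o(1)$, by compactness.

- In the terms $V_j^0$, the test function $\mathfrak u-2\mathfrak u^{\rm r}$ can be replaced by $\mathfrak u$ up to $o(1)$, by (12).
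- In the terms $D^0_j$, it can be replaced by $-\mathfrak u$, because $\mathfrak u^{\rm g}$ has zero surface curl.
- The real part of the terms $K^0_j$ tends to zero, by (13) and Lemma 7.2.

Hence $\mathcal E(\mathfrak u)\to0$. This contradicts (12) and $\|\mathfrak u\|_s=1$. ∎

## 8 Convergence of the preconditioned iteration

Let $\mathbf A\mathbf u=\mathbf f$ be the Galerkin discretization of (10) in the basis $(\varphi_m)$, and set $\mathbf M:=\operatorname{diag}(\mathbf S,\mathbf S)$. We apply GMRES to $\mathbf A\mathbf M\mathbf y=\mathbf f$, with $\mathbf u=\mathbf M\mathbf y$, in the norm $|\mathbf r|_{\mathbf M}:=(\mathbf r^*\mathbf M\mathbf r)^{1/2}$. This requires only products with $\mathbf A$ and $\mathbf S$.

**Theorem 8.1 (Calderón preconditioning with junctions).** *Assume that $\alpha_h>0$, and let $C_\star\ge C_I^2\beta_h/\alpha_h$. The singular values of $\mathbf M^{1/2}\mathbf A\mathbf M^{1/2}$ lie in $[\alpha_h,C_I^2\beta_h]$, so its condition number is at most $C_\star$. If the integer $q$ satisfies $2^q\ge16C_\star^2$, then the residuals of GMRES, either full or restarted every $q$ steps, satisfy*
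$$|\mathbf r_{nq}|_{\mathbf M}\le\Big(1-\frac1{16C_\star^2}\Big)^n|\mathbf r_0|_{\mathbf M}\qquad\forall n\ge0 .$$

**Proof:** By (9), the pair of traces with coefficient vector $\mathbf M^{1/2}\mathbf c$ has norm between $|\mathbf c|$ and $C_I|\mathbf c|$. This gives the bounds on the singular values of $\mathbf T:=\mathbf M^{1/2}\mathbf A\mathbf M^{1/2}$.

The iteration is equivalent to Euclidean GMRES for $\mathbf T$. Set $\mathbf B:=-\mathrm i\mathbf T/(2\|\mathbf T\|)$ and $\delta:=1/(2C_\star)\le1/2$. Then $\|\mathbf B\|=1/2$ and $|\mathbf B\mathbf c|\ge\delta|\mathbf c|$. Lemma 7.1 gives $\operatorname{Re}\mathbf c^*\mathbf B\mathbf c\ge0$, so that
$$|(\mathrm{Id}+\mathbf B)\mathbf c|^2\ge(1+\delta^2)|\mathbf c|^2 .$$
Consider the residual polynomial
$$\sum_{l=0}^q(-\mathbf B)^l=\big(\mathrm{Id}-(-\mathbf B)^{q+1}\big)(\mathrm{Id}+\mathbf B)^{-1}.$$
Since $2^{-q-1}\le\delta^2/8$, its norm is at most
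$$(1+\delta^2/8)(1+\delta^2)^{-1/2}\le(1+\delta^2/8)(1-3\delta^2/8)\le1-\delta^2/4 .$$
The result follows from the minimization property of GMRES. ∎

Combining this theorem with Proposition 7.3 gives the result announced in the introduction.

**Corollary 8.2 (Mesh-independent convergence).** *Fix $\omega$, $s$ and the materials. For all meshes with $h\le h_\star$, Theorem 8.1 holds with $C_\star=C_I^2\beta_\star/\alpha_\star$. The condition number, and the number of iterations needed for a given reduction of the residual, are thus bounded independently of the mesh.*

The threshold $h_\star$ comes from the stability of the Galerkin method itself. The estimate (9) on the preconditioner involves no threshold.

## 9 The low frequency regime

We now keep the materials fixed, let $\omega\to0$ and choose $s=\omega$. In this section constants may depend on the materials, but not on $\omega$ or on the mesh. We need a topological restriction, which still allows junctions.

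**Condition 9.1 (No handles).** *Every connected component of every $\Gamma_j$ is simply connected.*

**Theorem 9.2.** *Under Condition 9.1, there are $\omega_0\in(0,1]$ and $C_\star$ such that Theorem 8.1 holds with $s=\omega$ and this constant $C_\star$, for all $\omega\le\omega_0$ and all meshes satisfying Assumption 2.1.*

**Proof:** Under Condition 9.1, the Hodge decomposition [6] writes any $w\in \mathrm H(\Gamma_j)$ as $w'+\nabla_\Gamma\phi$, with
$$\|w'\|_{\mathrm H(\Gamma_j)}\lesssim\|\operatorname{curl}_\Gamma w\|_{\mathrm H^{-1/2}},\qquad \|\phi\|_{\mathrm H^{1/2}}\lesssim\|w\|_{\mathrm H(\Gamma_j)}.$$
Extend the second term by a gradient and use (12). For $\omega\le1$ this gives
$$\|\mathfrak u\|_\omega^2\lesssim\omega^{-1}\sum_j\|\operatorname{curl}_\Gamma\mathfrak u_j\|^2_{\mathrm H^{-1/2}}+\omega\|\mathfrak u\|_1^2\lesssim\mathcal E(\mathfrak u). \tag{14}$$

Next, the kernel $g_\kappa-g_0-\mathrm i\kappa/(4\pi)$ and its derivatives up to order three are $O(|\kappa|^2)$ in $\mathrm L^1_{\rm loc}(\mathbb R^3)$. Convolution with it therefore maps $\mathrm H^{-1}_{\rm comp}$ to $\mathrm H^2_{\rm loc}$ with norm $O(|\kappa|^2)$. The constant term has no curl. Consequently, as forms on $\mathrm H(\Gamma_j)$,
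$$V_j^{\kappa_j}-V_j^0=O(\omega),\qquad D_j^{\kappa_j}-D_j^0=O(\omega),\qquad K_j^{\kappa_j}-K_j^0=O(\omega^2). \tag{15}$$

Let $\mathfrak u\in \mathrm X_h(\Sigma)^2$ with $\|\mathfrak u\|_\omega=1$. Apply $I_h$ to the splitting of Lemma 4.3. By Proposition 6.2, we obtain a discrete splitting $\mathfrak u=\mathfrak u^{\rm r}+\mathfrak u^{\rm g}$ in which $\mathfrak u^{\rm g}$ consists of traces of curl-free fields supported in $\overline B$, and
$$\|\mathfrak u^{\rm r}\|_1\lesssim\omega^{1/2},\qquad\|\mathfrak u^{\rm g}\|_1\lesssim\omega^{-1/2},\qquad\|\mathfrak u^{\rm r}\|_\omega+\|\mathfrak u^{\rm g}\|_\omega\lesssim1 .$$

Split both arguments of (11) in this way. The forms $D_j^\kappa$ only see the parts marked $\mathrm r$, and $K^0$ vanishes on two parts marked $\mathrm g$. With (15), every remaining term is $O(1)$. Hence $\beta_h\lesssim1$.

Finally, the same bounds together with (13) give
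$$\operatorname{Re}A(\mathfrak u,\mathfrak u^{\rm g}-\mathfrak u^{\rm r})=\mathcal E(\mathfrak u)+O(\omega).$$
By (14), $\alpha_h\gtrsim1$ once $\omega$ is small enough. ∎

## 10 The case of no junction

Suppose that $\Sigma$ is a disjoint union of closed surfaces. We can then choose signs $\eta_j=\pm1$ that are opposite on adjacent subdomains, and $\nu:=\eta_jn_j$ is a well-defined normal on $\Sigma$.

To a curl-conforming field $w$ on $\Sigma$, associate the multi-trace $\mathfrak y=(\eta_jw/2)_j$. Its current is $\nu\times w$, and $[\mathfrak y,\mathfrak x]=\int_\Sigma(\nu\times w)\cdot\overline{\mathfrak x}$. This is the usual self-duality of $\mathrm X(\Sigma)$. Formula (3) becomes the electric field integral operator with wave number $\mathrm is$. Our method then reduces to classical Calderón preconditioning with a Yukawa kernel, with the $b_m$ in place of the Buffa–Christiansen functions.

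When three subdomains meet along a line, no such signs exist. Lemma 4.1 supplies the duality that replaces them.

## 11 Matrix form of the algorithm

Choose a basis of the discontinuous tangential fields of degree $r+1$ on $\mathcal T_h$. Let $\mathbf S_0$ be the matrix of the double integral (3) in this basis, with divergences taken triangle by triangle. The method consists of four steps.

1. Choose the triangles $\tau(a)$ and $\tau_m$, and the chains of Lemma 2.2.
2. Store the coefficients of the $b_m$ as the columns of a matrix $\mathbf R$. They are obtained by Piola transforms of finitely many reference fields, and $\mathbf R$ has $O(N)$ non-zero entries.
3. Define the product with $\mathbf S$ by $\mathbf S=\mathbf R^\top\mathbf S_0\mathbf R$.
4. Run GMRES as in Section 8.

A product with $\mathbf S_0$ amounts to four scalar Yukawa single layer products on the original mesh, three for the current and one for the charge. Standard compression techniques therefore apply. The junctions enter the preconditioner only through the sparse matrix $\mathbf R$. The PMCHWT matrix and its solution are unchanged.
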